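\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Ent}{\mathrm{Ent}_\mu}
\newcommand{\dm}{\,\mathrm{d}\mu}
\allowdisplaybreaks

\begin{document}

\title[Entropy-energy and sharp Sobolev inequalities]{Entropy-energy and sharp Sobolev inequalities for Markov chains with positive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
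For reversible Markov chains, the condition $CD_\Upsilon(\kappa,n)$ with $\kappa>0$ is known to bound the entropy by a logarithmic function of the Fisher information. We show that the Fisher information can be replaced by the smaller Dirichlet energy, with exactly the constants of the diffusive theory. In particular, $CD_\Upsilon(\kappa,\infty)$ implies the logarithmic Sobolev inequality with constant $\kappa$, and not only its modified version. Under the two-sided form of $CD_\Upsilon(\kappa,n)$ we obtain the constant $\kappa n/(n-1)$, both for this inequality and for Sobolev inequalities with exponent up to $(2n+1)/(n-1)$. On finite state spaces the classical Bakry-\'Emery condition suffices for exponents up to $3n/(2n-2)$, a range which is optimal for $n>4$. Finally, we show that the square integrability of the jump rates, which we assume, cannot be replaced by any lower moment.
\end{abstract}

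\maketitle

\section{Introduction}
\subsection{Positive curvature in the diffusive setting}
Let $L$ be a symmetric Markov generator with invariant probability measure $\mu$, Dirichlet form $\E$, carr\'e du champ $\Gamma$ and iterated carr\'e du champ $\Gamma_2$. The condition $CD(\kappa,n)$ of Bakry and \'Emery \cite{BaEm} asks that
\[
\Gamma_2(f)\geq\kappa\Gamma(f)+\tfrac1n(Lf)^2 .
\]
For diffusions and $\kappa>0$ it has three classical consequences, see \cite[Chapters 5 and 6]{BGL}. The first is the logarithmic Sobolev inequality
\begin{equation}\label{LSI}
\Ent(f^2)\leq\frac2\kappa\,\E(f).
\end{equation}
The second is its dimensional refinement, the entropy-energy inequality
\begin{equation}\label{EE}
\Ent(f^2)\leq\frac n2\log\Big(1+\frac{4}{\kappa n}\E(f)\Big),\qquad \|f\|_2=1 .
\end{equation}
The third concerns the family of Beckner and Sobolev inequalities
\begin{equation}\tag*{$S_p(\lambda)$}
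\lambda\,\frac{\|f\|_p^2-\|f\|_2^2}{p-2}\leq\E(f),
\end{equation}
where for $p=2$ the quotient is read as its limit $\frac12\Ent(f^2)$. These hold with $\lambda=\kappa n/(n-1)$ up to the exponent $p=2n/(n-2)$. Each $S_p(\lambda)$ implies that the spectral gap is at least $\lambda$. The proofs of all three results use the chain rule.

\subsection{Known results for Markov chains}
On a finite state space $CD(\kappa,n)$ still gives the spectral gap $\kappa n/(n-1)$, see e.g.\ \cite{BCLL}, but it does not give \eqref{LSI}. For a chain in continuous time whose jumps follow a stochastic matrix, Salez and Youssef \cite{SY} deduced $\Ent(f^2)\leq33\kappa^{-1}\log d\;\E(f)$ from $CD(\kappa,\infty)$. Here $1/d$ is the smallest positive transition probability, and the factor $\log d$ is needed in general. Horn, Lin, Liu and Yau \cite{HLLY} obtained an entropy-energy inequality from heat kernel bounds under the finite-dimensional condition $CDE'$ of \cite{Harvard}.

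We work with a different nonlinear condition, $CD_\Upsilon$. It was developed by Weber and Zacher \cite{WZ} and is related to earlier work of M\"unch \cite{Mn} and of Dier, Kassmann and Zacher \cite{DKZ}; see \cite{Za} for a recent survey. By \cite{WZ}, $CD_\Upsilon(\kappa,\infty)$ implies the \emph{modified} logarithmic Sobolev inequality $\Ent(f)\leq\I(f)/(2\kappa)$, where $\I(f)=\E(f,\log f)$ is the Fisher information. Weber \cite[Theorem 3.3]{We} added a dimension term and bounded the entropy by a nonlinear function of $\I(f)$. Under $CD_\Upsilon(\kappa,n)$ his result is
\begin{equation}\label{EI}
\Ent(f)\leq\frac n2\log\Big(1+\frac{\I(f)}{\kappa n}\Big)
\end{equation}
for probability densities $f$. From it he derived a modified Nash inequality and ultracontractive bounds for $e^{P_tf}$. One always has
\begin{equation}\label{IE}
4\,\E(\sqrt f)\leq\I(f).
\end{equation}
This is an equality for diffusions, but for Markov chains the ratio of the two sides is unbounded. So these inequalities are weaker than \eqref{LSI} and \eqref{EE}. To our knowledge, neither \eqref{LSI} nor \eqref{EE} has been derived from $CD_\Upsilon$ before.

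\subsection{Setting and main results}
Let $X$ be a countable set with at least two points, and let
\[
Lf(x)=\sum_{y}k(x,y)\big(f(y)-f(x)\big),
\]
where $k\geq0$, $k(x,x)=0$ and $M_1(x):=\sum_yk(x,y)<\infty$. We suppose that the chain is irreducible and reversible with respect to a probability measure $\mu$ with weights $\pi(x)$. Its semigroup is $(P_t)_{t\geq0}$, and $\|\cdot\|_p$ is the norm of $\ell^p(\mu)$. We write $\nabla f=f(y)-f(x)$ and
\[
\Gamma(f,g)(x)=\frac12\sum_yk(x,y)\nabla f\,\nabla g,\qquad \E(f,g)=\int\Gamma(f,g)\dm .
\]
As usual, $\Gamma(f)=\Gamma(f,f)$, $\E(f)=\E(f,f)$, $\Gamma_2(f)=\frac12L\Gamma(f)-\Gamma(f,Lf)$ and $\Ent(f)=\int f\log f\dm-\int f\dm\,\log\int f\dm$. The bounded functions with positive infimum form the set $\ell^{\infty,+}(X)$.

Except in Section \ref{sec:counter} we assume
\begin{equation}\tag{H}
M_1\in\ell^2(\mu),
\end{equation}
which is automatic for finite $X$. This is equivalent to the three hypotheses on the chain in \cite[Theorem 3.3]{We}. Indeed, $M_2(x):=\sum_yk(x,y)M_1(y)$ satisfies $\int M_2\dm=\int M_1^2\dm$. Moreover, the jump chain has the finite invariant measure $M_1\mu$, so the chain is non-explosive and positive recurrent.

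With $\Upsilon(r)=e^r-1-r$ we put, for bounded $f$,
\[
\Psi(f)(x)=\sum_yk(x,y)\Upsilon(\nabla f),\qquad
2\Psi_2(f)(x)=L\Psi(f)(x)-\sum_yk(x,y)\Upsilon'(\nabla f)\nabla Lf .
\]
These are the operators $\Psi_\Upsilon$ and $\Psi_{2,\Upsilon}$ of \cite{WZ}. Given $F:[0,\infty)\to[0,\infty)$ with $F(0)=0$, the condition $CD_\Upsilon(\kappa,F)$ of \cite{We} is
\[
\Psi_2(f)\geq\kappa\Psi(f)+F\big((-Lf)_+\big)\qquad\text{for all bounded }f.
\]
The choice $F(r)=r^2/n$ is denoted by $CD_\Upsilon(\kappa,n)$, and $F=0$ by $CD_\Upsilon(\kappa,\infty)$. In \cite{Mn,WZ,Za} the quadratic dimension term is two-sided, that is,
\[
\Psi_2(f)\geq\kappa\Psi(f)+\tfrac1n(Lf)^2 ,
\]
and we call this condition $CD^\pm_\Upsilon(\kappa,n)$. Both versions imply $CD(\kappa,n)$ for bounded functions, by scaling $f$ to zero \cite[Remark 2.4]{We}.

Our first result, Theorem \ref{main}, is an entropy-energy inequality under $CD_\Upsilon(\kappa,F)$ for every convex $F$. It contains \cite[Theorem 3.3]{We} and needs none of the smoothness and growth conditions imposed on $F$ there. Its two main cases are
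\[
CD_\Upsilon(\kappa,\infty)\Longrightarrow\eqref{LSI},\qquad\qquad CD_\Upsilon(\kappa,n)\Longrightarrow\eqref{EE}.
\]
The classical Nash inequality and ultracontractivity of $P_t$ itself follow. The idea is to apply the curvature condition to $\frac12\log P_tf$ rather than to $\log P_tf$.

Our second result, Theorem \ref{sharp}, gives $S_p\big(\frac{\kappa n}{n-1}\big)$ in the following two cases:
\begin{align*}
&CD(\kappa,n),\ X\text{ finite},&&1\leq p\leq\frac{3n}{2(n-1)};\\
&CD_\Upsilon^\pm(\kappa,n),&&2\leq p\leq\frac{2n+1}{n-1}.
\end{align*}
In particular, for $n\leq4$ the classical Bakry-\'Emery condition implies the sharp logarithmic Sobolev inequality for finite chains. For $n>4$ it implies no such inequality with a constant depending only on $\kappa$ and $n$.

Our third result, Theorem \ref{counter}, shows that Theorem \ref{main} is false without (H), even if $M_1\in\ell^q(\mu)$ for all $q<2$.

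We leave three questions open. We do not reach the critical exponent $2n/(n-2)$ with the sharp constant. For $n>4$ we do not know whether the one-sided condition suffices in the second case above. We also do not know whether (H) can be dropped when $F$ is quadratic.

Section \ref{sec:EE} treats entropy-energy inequalities, Section \ref{sec:sharp} the sharp constants, and Section \ref{sec:counter} the counterexample. An elementary lemma is deferred to the appendix.

\section{Entropy-energy inequalities}\label{sec:EE}
If $w$ is bounded and $h\in\ell^2(\mu)$, then (H) gives $\sum_{x,y}\pi(x)k(x,y)(|h(x)|+|h(y)|)<\infty$. Hence
\[
\int wLh\dm=\int hLw\dm=-\E(w,h).
\]
For bounded $f$, the functions $Lf$, $\Gamma(f)$ and $\Psi(f)$ are bounded by a multiple of $M_1$ and so lie in $\ell^2(\mu)$. This justifies all rearrangements of sums below.

The operator $\Psi_2(\log g)$ can be integrated explicitly against two weights. The weight $g$ is the one used in \cite{WZ,We}. The new input is the weight $g^2$.

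\begin{lemma}\label{identities}
Let $g\in\ell^{\infty,+}(X)$, $\phi=\log g$ and $V=Lg/g$. Then
\begin{align}
2\int g\Psi_2(\phi)\dm&=\int g(V^2+VL\phi)\dm,& \int g\Psi(\phi)\dm&=\E(g,\phi),\label{w1}\\
2\int g^2\Psi_2(\phi)\dm&=\int VL(g^2)\dm,& \int g^2\Psi(\phi)\dm&=\E(g^2,\phi)-\E(g).\label{w2}
\end{align}
\end{lemma}
\begin{proof}
We have $\Psi(\phi)=V-L\phi$, which gives the two identities on the right. Let
\[
\tilde Lh(x)=\sum_yk(x,y)\frac{g(y)}{g(x)}\nabla h .
\]
Since $\Upsilon'(\nabla\phi)=g(y)/g(x)-1$,
\[
2\Psi_2(\phi)=L(V-L\phi)-(\tilde L-L)L\phi=LV-\tilde L(L\phi).
\]
For $h\in\ell^2(\mu)$, reversibility yields
\begin{align*}
\int g\tilde Lh\dm&=\sum_{x,y}\pi(x)k(x,y)g(y)\nabla h=-\int hLg\dm,\\
\int g^2\tilde Lh\dm&=\sum_{x,y}\pi(x)k(x,y)g(x)g(y)\nabla h=0 .
\end{align*}
Taking $h=L\phi$ proves the identities on the left.
\end{proof}

\begin{lemma}\label{dissipation}
Let $f\in\ell^{\infty,+}(X)$ and $u=P_tf$. Then $\frac{d}{dt}\Ent(u)=-\I(u)$ and
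\[
\frac d{dt}\I(u)=-2\int u\,\Psi_2(\log u)\dm,\qquad
\frac d{dt}\E(\sqrt u)=-2\int u\,\Psi_2\big(\tfrac12\log u\big)\dm .
\]
\end{lemma}
\begin{proof}
We have $\inf f\leq u\leq\sup f$ and $|\partial_tu|=|Lu|\leq CM_1$, so (H) allows us to differentiate term by term. The first two formulas are from \cite{WZ}. The first is immediate, and the second is \eqref{w1} with $g=u$, because
\[
\frac d{dt}\I(u)=\E(Lu,\log u)+\E(u,Lu/u)=-\int\Big(Lu\,L\log u+\frac{(Lu)^2}{u}\Big)\dm .
\]
For the third put $g=\sqrt u$. Then $\partial_tg=Lu/(2g)$, so
\[
\frac d{dt}\E(g)=\E(g,Lu/g)=-\int\frac{Lg}{g}\,L(g^2)\dm ,
\]
and \eqref{w2} applies.
\end{proof}

The evolution of $\Gamma(\sqrt{P_tf})$ also underlies the condition $CDE'$ of \cite{Harvard,HLLY}. The point of Lemma \ref{dissipation} is that its integral is governed by $\Psi_2$.

For $\kappa>0$ and a convex function $F:[0,\infty)\to[0,\infty)$ with $F(0)=0$, define
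\[
\Phi_F(r)=\frac12\int_0^r\frac{\mathrm ds}{\kappa+F(s)/s},\qquad \tilde F(r)=4F(r/2).
\]
The quotient $F(s)/s$ is non-decreasing, and we extend it continuously to $s=0$. Thus $\Phi_F$ is increasing, concave and $C^1$, and $\Phi_F(r)\leq r/(2\kappa)$.

\begin{theorem}\label{main}
Assume \textup{(H)} and $CD_\Upsilon(\kappa,F)$, where $\kappa>0$ and $F\geq0$ is convex with $F(0)=0$. Then every probability density $f$ with respect to $\mu$ satisfies
\[
\Ent(f)\leq\min\Big\{\Phi_{\tilde F}\big(4\,\E(\sqrt f)\big),\ \Phi_F\big(\I(f)\big)\Big\}.
\]
\end{theorem}
\begin{proof}
First let $f\in\ell^{\infty,+}(X)$, and put $u=P_tf$ and $I=\I(u)$. We treat the two bounds together. For $\theta\in\{\frac12,1\}$ set
\[
F_\theta(r)=\theta^{-2}F(\theta r),\qquad R_{1/2}=4\E(\sqrt u),\qquad R_1=I .
\]
By \eqref{IE} we have $R_\theta\leq I$, and by Lemma \ref{dissipation}
\[
-R_\theta'=2\theta^{-2}\int u\,\Psi_2(\theta\log u)\dm .
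\]
For the curvature term we have $\int u\Psi(\theta\log u)\dm\geq\theta^2I$. If $\theta=1$ this is \eqref{w1}. If $\theta=\frac12$ it follows from \eqref{w2} and \eqref{IE}, since the integral equals $\frac12I-\E(\sqrt u)$. For the dimension term, Jensen's inequality with respect to $u\mu$ gives
\[
\int u\,F\big((-\theta L\log u)_+\big)\dm\geq F\Big(-\theta\int uL\log u\dm\Big)=F(\theta I).
\]
Hence $CD_\Upsilon(\kappa,F)$ implies
\[
-R_\theta'\geq2I\Big(\kappa+\frac{F_\theta(I)}{I}\Big)\geq2I\Big(\kappa+\frac{F_\theta(R_\theta)}{R_\theta}\Big).
\]
In other words,
\[
-\frac d{dt}\Phi_{F_\theta}(R_\theta)\geq I=-\frac{d}{dt}\Ent(u).
\]
Integration gives $\Ent(f)-\Ent(P_tf)\leq\Phi_{F_\theta}(R_\theta(0))$. By ergodicity and dominated convergence, $\Ent(P_tf)\to0$ as $t\to\infty$, which proves the claim for such $f$.

For general $f$, let $f_N=\min\{N,\max\{f,1/N\}\}$. Then $\int f_N\dm\to1$, $\E(\sqrt{f_N})\leq\E(\sqrt f)$ and $\I(f_N)\leq\I(f)$. We apply the result to $f_N/\int f_N\dm$ and use Fatou's lemma.
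\end{proof}

\begin{remark}
(i) We have $\Phi_F(r)=\int_0^\infty y(t)\,\mathrm dt$, where $y'=-2\kappa y-2F(y)$ and $y(0)=r$. The proof of \cite[Theorem 3.3]{We} bounds the solutions of the corresponding differential inequality by an explicit function, and then integrates that function. So the bound obtained there is at least $\Phi_F(\I(f))$, and the two agree when $F$ is a power.

(ii) If $F(r)/r^2$ is non-increasing, then $\tilde F\geq F$ and the first bound in Theorem \ref{main} implies the second.

(iii) A $CD$-function in the sense of \cite{DKZ,We} need not be convex, but $F(r)/r$ is increasing. Hence $r\mapsto\int_0^rF(s)s^{-1}\mathrm ds$ is a convex minorant of $F$, and Theorem \ref{main} applies to it.
\end{remark}

Let $h_t(x,y)$ denote the kernel of $P_t$ with respect to $\mu$.

\begin{corollary}\label{cor}
Assume \textup{(H)} and let $\kappa>0$.
\begin{itemize}
\item[(i)] $CD_\Upsilon(\kappa,\infty)$ implies the logarithmic Sobolev inequality \eqref{LSI}.
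\item[(ii)] $CD_\Upsilon(\kappa,n)$ with $n<\infty$ implies \eqref{EE}, the Nash inequality
\begin{equation}\label{Nash}
\|f\|_2^{n+2}\leq\Big(\|f\|_2^2+\frac4{\kappa n}\E(f)\Big)^{n/2}\|f\|_1^2,\qquad f\in\ell^2(\mu),
\end{equation}
and the heat kernel bound
\begin{equation}\label{heat}
|h_t(x,y)-1|\leq\big(1-e^{-\kappa t/2}\big)^{-n/2}-1,\qquad t>0,\ x,y\in X.
\end{equation}
\end{itemize}
\end{corollary}
\begin{proof}
For $F=0$ we have $\Phi_{\tilde F}(r)=r/(2\kappa)$. For $F(r)=r^2/n$ we have $\tilde F=F$ and $\Phi_F(r)=\frac n2\log(1+\frac r{\kappa n})$. Since $\E(|f|)\leq\E(f)$, this gives \eqref{LSI} and \eqref{EE}.

The remaining arguments are standard, cf.\ \cite{BGL}. If $\|f\|_2=1$, Jensen's inequality gives $\Ent(f^2)\geq-2\log\|f\|_1$. So \eqref{Nash} follows from \eqref{EE}.

Next let $f\in\ell^2(\mu)$ with $\|f\|_1=1$, and put $z(t)=\|P_tf\|_2^{-4/n}$. Since $\frac d{dt}\|P_tf\|_2^2=-2\E(P_tf)$, inequality \eqref{Nash} yields $z'\geq\kappa(1-z)$. Therefore $z(t)\geq1-e^{-\kappa t}$, and by duality
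\[
h_t\leq\|P_{t/2}\|_{1\to2}^2\leq(1-e^{-\kappa t/2})^{-n/2}.
\]
Finally, $h_t(x,y)-1$ is the scalar product in $\ell^2(\mu)$ of $h_{t/2}(x,\cdot)-1$ and $h_{t/2}(y,\cdot)-1$. The Cauchy--Schwarz inequality now gives \eqref{heat}.
\end{proof}

\begin{remark}
The constant in (i) is optimal, since the hypercube satisfies $CD_\Upsilon(2,\infty)$ by \cite{WZ} and has spectral gap $2$. For $n>2$, Varopoulos' theorem \cite{Va} turns \eqref{heat} into the critical Sobolev inequality
\[
\|f\|_{2n/(n-2)}^2\leq C_n\big(\|f\|_2^2+\E(f)/\kappa\big),
\]
without control of the optimal constant.
\end{remark}

\section{Sobolev inequalities with the sharp constant}\label{sec:sharp}
Throughout this section $\kappa>0$, $1<n<\infty$ and
\[
\nu=1-\frac1n,\qquad\lambda_*=\frac\kappa\nu=\frac{\kappa n}{n-1}.
\]

\begin{theorem}\label{sharp}
The inequality $S_p(\lambda_*)$ holds for all $f\in\ell^2(\mu)$ in each of the following cases.
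\begin{itemize}
\item[(i)] $X$ is finite, $L$ satisfies $CD(\kappa,n)$, and $1\leq p\leq\frac{3n}{2(n-1)}$.
\item[(ii)] $L$ satisfies \textup{(H)} and $CD^\pm_\Upsilon(\kappa,n)$, and $2\leq p\leq\frac{2n+1}{n-1}$.
\end{itemize}
In particular, $\Ent(f^2)\leq\frac{2(n-1)}{\kappa n}\E(f)$ in case \textup{(ii)}, and in case \textup{(i)} if $n\leq4$.
\end{theorem}

We follow the strategy used on manifolds by Rothaus \cite{Ro} and by Bidaut-V\'eron and V\'eron \cite{BVV}: we show that the Euler--Lagrange equation has only constant solutions. For Markov chains, extremal functions were also used in \cite{SY}. On manifolds one integrates the curvature condition against a suitably chosen power of the solution, which requires the chain rule. We use instead two integer powers, for which summation by parts is exact, and compare the two resulting inequalities.

For $p>1$ with $p\neq2$, put $\varepsilon=p-2$ and $\xi(z)=(z^\varepsilon-1)/\varepsilon$. The function $\xi$ is increasing, $\xi(1)=0$, $z\xi$ is convex, and
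\begin{equation}\label{xi}
z\xi'=1+\varepsilon\xi,\qquad(z\xi)'=1+(1+\varepsilon)\xi,\qquad(z^2\xi)'=z+pz\xi .
\end{equation}

\begin{proposition}\label{rigid}
Assume \textup{(H)}. Let $\lambda>0$, and let $g\in\ell^{\infty,+}(X)$ be a non-constant solution of
\begin{equation}\label{EL}
-Lg=\lambda\,g\,\xi(g).
\end{equation}
Then $\lambda\geq\lambda_*$ in each of the following cases.
\begin{itemize}
\item[(a)] $CD(\kappa,n)$ holds and $\nu p\leq\frac32$.
\item[(b)] $CD^\pm_\Upsilon(\kappa,n)$ holds, $\nu p>\frac32$ and $0<(n-1)\varepsilon\leq3$.
\end{itemize}
\end{proposition}
\begin{proof}
Suppose that $\kappa>\nu\lambda$. Inside $\E$ we write $\xi$ for $\xi(g)$.

\emph{Case} (a). For a continuous function $h$ on $(0,\infty)$ put
\[
\A[h]=\frac12\sum_{x,y}\pi(x)k(x,y)(\nabla g)^2\int_0^1h\big(g(x)+s\nabla g\big)\,\mathrm ds .
\]
This is a positive linear functional with $\A[1]>0$, and $\E(g,h(g))=\A[h']$ for $h\in C^1$.

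We first integrate $CD(\kappa,n)$ for $g$ with respect to $\mu$. Since $\int\Gamma_2(g)\dm=\int(Lg)^2\dm$, equations \eqref{EL} and \eqref{xi} give
\[
\kappa\A[1]\leq\nu\int(Lg)^2\dm=\nu\lambda\,\E(g,g\xi)=\nu\lambda\,\A[1+(1+\varepsilon)\xi].
\]
Hence $\A[\xi]>0$.

Next we integrate against $g\mu$. Symmetrizing in $x,y$ gives $\int g\Gamma(g,h)\dm=\frac12\E(g^2,h)$. Together with $L(g^2)=2gLg+2\Gamma(g)$ this yields
\[
\int g\Gamma_2(g)\dm=\int\Big(g(Lg)^2+\frac32\Gamma(g)Lg\Big)\dm .
\]
We have $\int g\Gamma(g)\dm=\A[z]$ and $\int g(Lg)^2\dm=\lambda\E(g,g^2\xi)=\lambda\A[z+pz\xi]$. Furthermore,
\[
-\int\Gamma(g)Lg\dm=\frac\lambda2\sum_{x,y}\pi(x)k(x,y)(\nabla g)^2\,\frac{g(x)\xi(g(x))+g(y)\xi(g(y))}2\geq\lambda\A[z\xi],
\]
because $z\xi$ is convex. Thus $CD(\kappa,n)$ implies
\[
\kappa\A[z]\leq\nu\lambda\A[z]+\lambda\big(\nu p-\tfrac32\big)\A[z\xi].
\]
So $(\nu p-\frac32)\A[z\xi]>0$. As $\nu p\leq\frac32$, this forces $\A[z\xi]<0$. But $z\xi(z)\geq\xi(z)$ for all $z>0$, which contradicts $\A[\xi]>0$.

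\emph{Case} (b). Let $\phi=\log g$ and $V=Lg/g=-\lambda\xi(g)$. Since $(L\phi)^2\geq2VL\phi-V^2$, we have
\begin{equation}\label{pointwise}
\Psi_2(\phi)-\frac2nVL\phi+\frac1nV^2\geq\kappa\Psi(\phi).
\end{equation}
For each pair $(x,y)$, let $Z$ be a random variable such that $\log Z$ is uniformly distributed between $\phi(x)$ and $\phi(y)$, and let $m=\mathbb EZ$. Then
\[
\nabla h(g)=\nabla\phi\;\mathbb E[Zh'(Z)]\qquad\text{for }h\in C^1 .
\]
For a function $W$ of $Z$ and $m$, set
\[
\B[W]=\frac12\sum_{x,y}\pi(x)k(x,y)(\nabla\phi)^2\,\mathbb EW .
\]
Inside $\mathbb E$ and $\B$ we write $\xi$ for $\xi(Z)$. Since $\xi$ is increasing, $\mathbb EZ^j\,\mathbb E\xi\leq\mathbb E[Z^j\xi]$ for $j=1,2$. Using this, $\varepsilon>0$ and \eqref{xi}, we obtain
\begin{align*}
\textstyle\int gV^2\dm&=\lambda\E(g,\xi)\leq\lambda\B[Z+\varepsilon Z\xi],\\
\textstyle\int gVL\phi\dm&=\lambda\E(g\xi,\phi)=\lambda\B[Z+(1+\varepsilon)Z\xi],\\
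\textstyle\frac12\int VL(g^2)\dm&=\tfrac\lambda2\E(g^2,\xi)\leq\lambda\B[Z^2+\varepsilon Z^2\xi],\\
\textstyle\int g^2VL\phi\dm&=\lambda\E(g^2\xi,\phi)=\lambda\B[Z^2+pZ^2\xi],\\
\textstyle\int g^2V^2\dm&=\lambda\E(g\xi,g)=\lambda\B[mZ+(1+\varepsilon)mZ\xi].
\end{align*}

Integrate \eqref{pointwise} against $g\mu$. By \eqref{w1} and $\E(g,\phi)=\B[Z]$,
\begin{align*}
\kappa\B[Z]&\leq\Big(\frac12+\frac1n\Big)\int gV^2\dm+\Big(\frac12-\frac2n\Big)\int gVL\phi\dm\\
&\leq\nu\lambda\B[Z]+\lambda\big(\nu p-\tfrac32\big)\B[Z\xi].
\end{align*}
As $\nu p>\frac32$, we conclude that
\begin{equation}\label{first}
\B[Z\xi]>0 .
\end{equation}

Now integrate \eqref{pointwise} against $g^2\mu$, use \eqref{w2} and multiply by $n/\lambda$. We have $\E(g^2,\phi)-\E(g)=\B[2Z^2-mZ]>0$ and $n\kappa/\lambda>n-1$. Hence
\[
(n-1)\B[2Z^2-mZ]<\B\big[(n-2)Z^2+mZ+(n\varepsilon-2p)Z^2\xi+(1+\varepsilon)mZ\xi\big].
\]
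Put $\gamma=3-(n-1)\varepsilon\geq0$, so that $2p-n\varepsilon=1+\varepsilon+\gamma$. The last inequality becomes
\[
\B\big[n(Z-m)^2+(1+\varepsilon)(Z-m)Z\xi+\gamma Z^2\xi\big]<0 .
\]
Subtracting $\gamma\B[Z\xi]$ and using \eqref{first}, we find $\B[W]<0$ for
\[
W=n(Z-m)^2+\big\{(1+\varepsilon)(Z-m)+\gamma(Z-1)\big\}Z\xi(Z).
\]
We reach a contradiction by showing that $\mathbb EW\geq0$ for every pair $(x,y)$.

Suppose first that $(1+\varepsilon)\xi(m)\geq-n$. By monotonicity of $\xi$,
\[
\mathbb E[(Z-m)Z\xi]\geq\xi(m)\,\mathbb E[(Z-m)Z]=\xi(m)\,\mathbb E(Z-m)^2 .
\]
Since also $(Z-1)Z\xi\geq0$, we get $\mathbb EW\geq0$.

Suppose now that $(1+\varepsilon)\xi(m)<-n$. Then $m<1$. From $\xi>-1/\varepsilon$ we get $(n-1)\varepsilon<1$, so $\gamma>2$. The assumption $\nu p>\frac32$ means $(n-1)\varepsilon>2-\frac n2$, so $n>2$ and $\varepsilon<1$. The second summand of $W$ can be negative only if $Z<1$ and $(1+\varepsilon)(Z-m)>\gamma(1-Z)$. In that event $0<1-Z<Z-m$, and the curly bracket is at most $2(Z-m)$. Moreover, $\xi\geq\log$ gives
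\[
|Z\xi|\leq Z\log(1/Z)\leq1-Z<Z-m .
\]
Hence $W\geq(n-2)(Z-m)^2\geq0$ in that event, and $W\geq0$ always.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
By continuity in $p$ for bounded $f$, and by truncation, we may assume $p\notin\{1,2\}$. Suppose that $S_p(\lambda)$ fails for some $\lambda\in(0,\lambda_*)$. With $c=\lambda/(p-2)$ this means that
\[
\sigma:=\inf\big\{\E(f)+c\|f\|_2^2:\ f\in\ell^2(\mu),\ \|f\|_p=1\big\}<c .
\]
No minimizer is constant, and we may restrict the infimum to $f\geq0$. We construct a non-constant solution $g\in\ell^{\infty,+}(X)$ of \eqref{EL}. This contradicts Proposition \ref{rigid}, whose two cases cover all the exponents in question.

(i) Since $X$ is finite, there is a minimizer $f\geq0$, and it solves $-Lf+cf=\sigma f^{p-1}$. If $f$ vanished at a point, it would vanish at all neighbours of that point. So $f>0$ by irreducibility. Integrating the equation shows that $\sigma/c>0$, and $g=(\sigma/c)^{1/(p-2)}f$ solves \eqref{EL}.

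(ii) Here $c>0$. The form domain of $(P_t)$ is the closure of the finitely supported functions, see \cite{KeLe}. It equals $\mathcal D=\{f\in\ell^2(\mu):\E(f)<\infty\}$. Indeed, bounded functions are dense in $\mathcal D$ by truncation, and they can be cut off to finite sets because $M_1\in\ell^1(\mu)$.

By \eqref{heat} and interpolation, $\|P_t\|_{a\to b}\leq C(1+t^{-\frac n2(\frac1a-\frac1b)})$ for $1\leq a\leq b\leq\infty$. For $s>0$, the operator $(c-L)^{-s}$ is a multiple of $\int_0^\infty t^{s-1}e^{-ct}P_t\,\mathrm dt$. Therefore
\begin{equation}\label{resolvent}
(c-L)^{-s}:\ell^a(\mu)\to\ell^b(\mu)\text{ is bounded if }\ \frac1a-\frac1b<\frac{2s}n .
\end{equation}
We have $\frac12-\frac1p\leq\frac3{2(2n+1)}<\frac1n$. So \eqref{resolvent} with $s=\frac12$ shows that $\mathcal D$ embeds into $\ell^q(\mu)$ for some $q>p$. A minimizing sequence thus has a subsequence which converges pointwise and, by uniform integrability, in $\ell^p(\mu)$. By Fatou's lemma its limit $f\geq0$ is a minimizer, and $\sigma>0$. After rescaling as in (i),
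\[
\E(g,h)+c\int gh\dm=c\int g^{p-1}h\dm\qquad\text{for all bounded }h .
\]
The choice $h=(c-L)^{-1}\mathbf 1_{\{x\}}$ gives $g=c(c-L)^{-1}g^{p-1}$.

If $g\in\ell^a(\mu)$ with $a\geq p$, then \eqref{resolvent} with $s=1$ shows that $g\in\ell^b(\mu)$ whenever
\[
\frac1b>\frac1a-\Big(\frac2n-\frac{p-2}p\Big).
\]
The bracket is a fixed positive number, so $g$ is bounded after finitely many steps. By \eqref{heat} we have $h_t\geq\frac12$ for large $t$, and hence $\inf g>0$. Finally, the choice $h=\mathbf 1_{\{x\}}$ gives \eqref{EL}.
\end{proof}

The next two examples show to what extent Theorem \ref{sharp} is optimal.

\begin{example}
On the two-point space with unit rates the spectral gap is $2$. With $s=\nabla f$ we have $\Gamma_2(f)=2\Gamma(f)=(Lf)^2=s^2$. So $CD(2\nu,n)$ holds, and the constant $\lambda_*$ in (i) is optimal for all $n$ and $p$.

Further, $\Psi_2(f)=se^s-\sinh s$. The function $\Psi_2(f)-2\Upsilon(s)$ of $s$ vanishes together with its derivative at $0$, and its second derivative is $\frac12e^s\Upsilon(-2s)$. It is therefore at least $\eta s^4$ for some $\eta>0$. As $\Upsilon(s)\geq\frac{s^2}2+\frac{s^3}6$, it follows that $CD_\Upsilon^\pm(2\nu-Kn^{-2},n)$ holds for a fixed $K$ and all large $n$. So the constant in (ii) is optimal up to a factor $1+O(n^{-2})$.
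\end{example}

\begin{example}
Let $X$ have $N$ points and let $k(x,y)=1/N$ for $x\neq y$. Then
\[
2\Gamma(f)=\mathrm{Var}_\mu(f)+(Lf)^2,\qquad2\Gamma_2(f)=\Gamma(f)+\mathrm{Var}_\mu(f).
\]
So for $n>4$ the condition $CD(\frac12-\frac2n,n)$ holds for every $N$, and $\lambda_*=2-\frac{3n}{2(n-1)}$. Insert the indicator of a point into $S_p(\lambda)$ and let $N\to\infty$. This forces $\lambda\leq2-p$ if $p<2$, and it excludes every $\lambda>0$ if $p\geq2$. Hence for $n>4$ the range of exponents in (i) cannot be enlarged. Also, $n=4$ is the exact threshold for $CD(\kappa,n)$ to imply a logarithmic Sobolev inequality with a constant depending only on $\kappa$ and $n$.
\end{example}

\section{Necessity of the integrability assumption}\label{sec:counter}
Curvature results for unbounded graph Laplacians usually come with global assumptions, see \cite{HuLi,KeMu}. We now show that ours cannot be dropped. In this section
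\[
F(r)=\frac{r^2}{32(1+\sqrt r)} .
\]
This function is convex and satisfies $\frac32\leq rF'(r)/F(r)\leq2$, so it meets all the requirements on $F$ in \cite[Theorem 3.3]{We}.

\begin{theorem}\label{counter}
For every $\kappa>0$ there is an irreducible, reversible and positive recurrent chain on $\N_0$, with jumps of length at most $2$, such that $M_1\in\ell^q(\mu)$ for all $q<2$, the condition $CD_\Upsilon(\kappa,F)$ holds, and the spectral gap is at most $4$.
\end{theorem}

By linearization, either bound of Theorem \ref{main} implies that the spectral gap is at least $\kappa$. So for $\kappa>4$ both bounds fail for this chain.

We need some notation. Put
\begin{gather*}
\omega(a)=a\Upsilon'(a)-\Upsilon(a)=e^a\Upsilon(-a),\\
D(a,b)=e^a\Upsilon(b-a)=\Upsilon(b)-\Upsilon'(a)b+\omega(a),\\
\cN(a)=D(a,-a)-\omega(a)=\omega(a)+\Upsilon(a)+\Upsilon(-a)=ae^a+e^{-a}-1 .
\end{gather*}
All three functions are non-negative. We have $\cN(a)\geq a^2$ and $\cN(a)\geq a\Upsilon'(a)$, and $a^2+e^a=o(\cN(a))$ as $|a|\to\infty$. From $D(a,\pm b)\geq0$ we get
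\begin{equation}\label{young}
|\Upsilon'(a)b|\leq\cN(a)+\cN(b).
\end{equation}
We also use that $\Upsilon(a)\leq(1+\max\{-a,0\})\,\omega(a)$. For $a<0$ this is equivalent to $e^{-a}\geq1-a+a^2/2$, and for $a\geq0$ it follows by comparing power series.

Fix a state $x$ with finitely many neighbours, and let $B_x$ consist of $x$ and its neighbours. For $f$ with $f(x)=0$, write $f_y=f(y)$ and define
\begin{align*}
Q_x(f)={}&\sum_yk(x,y)\Big(\sum_{z\in B_x}k(y,z)D(f_y,f_z-f_y)-M_1(y)\omega(f_y)\Big)\\
&+\sum_{y,z}k(x,y)k(x,z)\big(\Upsilon'(f_y)f_z-\Upsilon(f_z)\big)-2\kappa\Psi(f)(x)-2F(|Lf(x)|).
\end{align*}
If $z$ ran over all of $X$ in the first line, the two sums would equal $2\Psi_2(f)(x)$. Since $D\geq0$, the inequality $Q_x\geq0$ therefore implies $CD_\Upsilon(\kappa,F)$ at $x$. Note that $Q_x$ is a $C^2$ function of the values of $f$ at the neighbours of $x$, and that it vanishes at $0$ together with its gradient.

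For a finite vector $f$ write $\cN(f)=\sum_y\cN(f_y)$. We call a function $Q$ \emph{coercive} if $Q\geq\eta\cN-K$ for some $\eta,K>0$. We call it \emph{positive on} a subspace if $Q\geq\eta\cN$ there for some $\eta>0$, and \emph{positive} if the subspace is the whole space.

\begin{proof}[Proof of Theorem \ref{counter}]
We construct chains $G_N$ on $\{0,\dots,N\}$ and normalize the weights $\pi$ only at the end. The chain $G_1$ has $\pi(0)=\pi(1)=1$ and unit rates. To pass from $G_{N-1}$ to $G_N$, we choose a large number $t=t_N\geq N$, put $\delta=t^{-2}$, and set
\[
\pi(N)=t^5e^{-2t},\qquad k(N,N-2)=e^t,\qquad k(N,N-1)=\delta e^t .
\]
Detailed balance determines the rates into $N$:
\[
k(N-2,N)=\frac{t^5e^{-t}}{\pi(N-2)},\qquad k(N-1,N)=\frac{t^3e^{-t}}{\pi(N-1)} .
\]
They tend to $0$ as $t\to\infty$, and we require them to be at most $1$. We show by induction that $t_N$ can be chosen so that the following holds in $G_N$.
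\begin{itemize}
\item[(A)] $Q_x$ is positive for $x\leq N-2$.
\item[(B)] $Q_{N-1}$ is coercive, and positive on $\{f_N=0\}$.
\item[(C)] $Q_N$ is coercive, and positive on $\{f_{N-1}=0\}$.
\end{itemize}
In $G_1$ both functions equal $\cN(s)+\omega(s)-2\kappa\Upsilon(s)-2F(|s|)$, which is coercive, and the subspaces are trivial.

Now let $N\geq2$, and let $Q_x^-$ be the function that belongs to $G_{N-1}$. For $x<N$, the \emph{new block} is the summand $y=N$ in the first line of $Q_x$. Every other change from $Q_x^-$ to $Q_x$ carries one of the small rates into $N$. By \eqref{young} and $F'(r)\leq r$,
\[
Q_x\geq Q_x^-+\text{new block}-o(1)\,\cN(f)\qquad(t\to\infty),
\]
uniformly in $f$. For $x\leq N-3$ there is no new block, so positivity persists.

\emph{The state $x=N-2$.} Write $a=f_N$ and $b=f_{N-1}$. For $\delta\leq\frac12$ the new block is
\[
\frac{t^5}{\pi(x)}\Big(\cN(a)+\delta\big(D(a,b-a)-\omega(a)\big)\Big)\geq\frac{t^3}{\pi(x)}S,\qquad S=\cN(a)+D(a,b-a).
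\]
By (B) for $G_{N-1}$, the function $Q_x^-+\cN(a)$ is coercive, and positive on $\{a=b=0\}$. On bounded sets $S$ dominates a multiple of $a^2+b^2$. Lemma \ref{pin} shows that $Q_x$ is positive for large $t$. This proves (A).

\emph{The state $x=N-1$.} Write $b=f_N$ and $c=f_{N-2}$. The new block is
\[
\frac{t^3}{\pi(x)}\big(T+\delta\cN(b)\big),\qquad T=D(b,c-b)-\omega(b)=\Upsilon(c-b)-\Upsilon'(b)(c-b).
\]
For $b=0$ we have $T=\Upsilon(c)$. So (C) for $G_{N-1}$ and Lemma \ref{pin} give positivity on $\{b=0\}$ for large $t$.

For coercivity, let $Q_x^-\geq\eta\cN-K$. We distinguish three cases.
\begin{itemize}
\item If $b\leq0$, then $T\geq-\omega(b)\geq-1$.
\item If $b>0$ and $c\leq(1+\frac\delta2)b$, then $T\geq-\frac\delta2b\Upsilon'(b)\geq-\frac\delta2\cN(b)$.
\item If $b>0$ and $c>(1+\frac\delta2)b$, then $T\geq-\omega\big(c/(1+\frac\delta2)\big)$. For fixed $t$ this bound is $o(\cN(c))$ as $c\to\infty$.
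\end{itemize}
In all cases the new block is at least $\frac t{2\pi(x)}\cN(b)-\frac\eta2\cN(c)-K_t$, with a constant $K_t$ depending on $t$. This proves (B).

\emph{The state $x=N$.} Write $c=f_{N-1}$ and $d=f_{N-2}$. For large $t$, each of the four terms with $D$ has coefficient at least $1$. Also, $M_1(N-1)$ and $M_1(N-2)$ stay bounded as $t\to\infty$, so they are at most $\delta e^t$ for large $t$, as is $2\kappa$. The diagonal terms $y=z$ of the second line of $Q_N$ sum to $e^{2t}(\omega(d)+\delta^2\omega(c))$, and they absorb the terms with $M_1(y)$. Hence
\begin{align*}
Q_N\geq{}&\cN(c)+\cN(d)+D(c,d-c)+D(d,c-d)+\tfrac12e^{2t}\omega(d)-2F\big(e^t|d+\delta c|\big)\\
&+\delta e^{2t}\big(ce^d+de^c-e^c-e^d+2-\Upsilon(c)-\Upsilon(d)\big).
\end{align*}
For $c<0$ we have $D(c,d-c)\geq e^{d-c}-2-|d|$. Therefore
\[
D(c,d-c)+\delta e^{2t}ce^d\geq-K_t(1+|d|+e^d),
\]
and this is trivially true for $c\geq0$. The same holds with $c$ and $d$ interchanged. It follows that
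\[
Q_N\geq\cN(c)+\cN(d)-K_t'(1+c^2+d^2+e^c+e^d),
\]
so $Q_N$ is coercive.

For $c=0$ we are left with
\[
Q_N\geq\cN(d)+e^{2t}\big(\tfrac12\omega(d)-2\delta\Upsilon(d)\big)-2F(e^t|d|).
\]
Let $t$ be large. If $d\geq-3t$, then $2\delta\Upsilon(d)\leq2\delta(1+3t)\omega(d)\leq\frac14\omega(d)$. In the same range $2F(e^t|d|)\leq\frac14e^{2t}\omega(d)$. Indeed, for $d\geq-1$ we have $\omega(d)\geq d^2/4$, and for $-3t\leq d\leq-1$ we have $\omega(d)\geq\frac14$ and $2F(e^t|d|)\leq(3te^t)^{3/2}$. If $d<-3t$, the negative terms are at most $e^{2|d|/3}(|d|+d^2)\leq\frac12\cN(d)$. So $Q_N\geq\frac12\cN(d)$ on $\{c=0\}$, which proves (C).

The union of the chains $G_N$ is a chain on $\N_0$. In it, $Q_x$ is the same as in $G_{x+4}$, so $CD_\Upsilon(\kappa,F)$ holds by (A). For $0\leq q<2$,
\[
\sum_{N\geq2}\pi(N)M_1(N)^q\leq C\sum_{N\geq2}t_N^5e^{-(2-q)t_N}<\infty .
\]
Thus $\pi$ can be normalized to a probability measure $\mu$, and $M_1\in\ell^q(\mu)$ for all $q<2$. The case $q=1$ gives positive recurrence. Finally, $M_1(0)\leq2$ and $\mu(\{0\})\leq\frac12$. So $f=\mathbf 1_{\{0\}}$ satisfies $\E(f)\leq2\mu(\{0\})\leq4\,\mathrm{Var}_\mu(f)$.
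\end{proof}

\appendix
\section{An auxiliary lemma}
We use the terminology of Section \ref{sec:counter}.

\begin{lemma}\label{pin}
Let $Q\in C^2(\R^j)$ vanish at $0$ together with its gradient. Suppose that $Q$ is coercive, and positive on a subspace $H$. Let $S\geq0$ dominate a positive multiple of $\mathrm{dist}(\cdot,H)^2$ on every bounded set. Then there are $\Lambda_0,\eta_0>0$ such that $Q+\Lambda S\geq\eta_0\cN$ for all $\Lambda\geq\Lambda_0$.
\end{lemma}
\begin{proof}
By coercivity, $Q$ dominates a positive multiple of $\cN$ outside some ball centred at $0$. Inside this ball, $\cN(f)$ is comparable to $|f|^2$, and the gradient of $Q$ at $f$ has norm at most $K|f|$. Let $\Pi$ be the orthogonal projection onto $H$, and let $\rho=|f-\Pi f|$. Then, inside the ball,
\[
Q(f)\geq Q(\Pi f)-K|f|\rho\geq\eta\big(|f|^2-\rho^2\big)-K|f|\rho\geq\frac\eta2|f|^2-K'\rho^2 .
\]
It suffices to choose $\Lambda_0$ so that $\Lambda_0S\geq K'\rho^2$ on the ball.
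\end{proof}

\end{document}
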